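\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bs}{\backslash}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
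\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Special cycles and analytic $K$-cohomology]{Special cycles of higher codimension and analytic Milnor $K$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly holomorphic Whittaker forms give relations among special divisors when a quadratic space over a totally real field is indefinite at one place. We obtain such relations for norm forms of quaternion division algebras which are indefinite at any number $e$ of places. The cycles have codimension $e$, and the relations hold in the relative cohomology of the $e$-th Milnor $K$-sheaf of holomorphic functions. They come from an analytic form of the generalized Bloch conjecture, which we prove for all smooth projective varieties.
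\end{abstract}

\maketitle

\section{Introduction}

Borcherds products are the source of the relations among special divisors on orthogonal Shimura varieties over $\Q$, see \cite{Bo1}, \cite{Bo2}. In \cite{Br}, Bruinier names two obstacles to a theory over totally real fields. One is the Koecher principle, which he overcomes by lifting Whittaker forms. The other is that special cycles have codimension $e$ if the quadratic space has signature $(\ell,2)$ at $e$ real places and is positive definite at the remaining ones. For this reason \cite{Br} is confined to $e=1$.

The same restriction runs through the later work on Kudla's modularity conjecture in Chow groups, such as \cite{YZZ}, \cite{BR} and, for unitary groups, \cite{Ra}. For $e>1$ the generating series of special cycles is modular in cohomology \cite{KM}. Kudla \cite{Ku} and Maeda \cite{Ma} deduce its modularity in the Chow group from the Beilinson--Bloch conjecture on the injectivity of Abel--Jacobi maps.

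A Borcherds product trivializes the class of a divisor in $H^1(\calO^\times)$ for the classical topology. In codimension $e$ the corresponding group is $H^e(\calK_e)$, where $\calK_e$ is the sheaf of Milnor symbols $\{u_1,\dots,u_e\}$ of invertible holomorphic functions, taken with rational coefficients. In this paper we construct trivializations in this group, for every $e$, in the case of the four-dimensional spaces of \cite[Section 8.1]{Br}.

We now state the results. Let $F$ be a totally real field of degree $d$, and let $B$ be a quaternion division algebra over $F$ which splits at exactly $e\geq 1$ real places. The reduced norm makes $B$ a quadratic space of signature
\[
(\underbrace{(2,2),\dots,(2,2)}_{e},(4,0),\dots,(4,0)).
\]
We fix an even lattice $L\subset B$. The associated connected Shimura variety is $X\times X$ with $X=\Gamma\bs\H^e$, and the special cycles $Z(m,\mu)$ are Hecke correspondences. Let $\pi:X\times X\to X$ be the first projection and put
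\[
\calR=H^0(X,R^e\pi_*\calK_e).
\]
Thus a cycle has class zero in $\calR$ if every point of $X$ has a neighborhood $U$ such that its class in $H^e(U\times X,\calK_e)$ vanishes. Let $\xi\in\ch_0(X)_\Q$ be the multiple of $c_1(X)^e$ of degree one. For a rational linear combination $Z$ of special cycles, of degree $\deg(Z)$ over the first factor, we write $Z^0\in\calR$ for the class of $Z-\deg(Z)\,X\times\xi$.

\begin{theorem}
\label{intro:mod}
(See Theorems \ref{thm:crit} and \ref{thm:mod}.)
\begin{enumerate}
\item[(i)] If $f=\sum c(m,\mu)f_{m,\mu}$ is a weakly holomorphic Whittaker form of weight $(0,2,\dots,2)$ with rational coefficients, then $\sum c(m,\mu)Z(m,\mu)^0=0$.
\item[(ii)] The series $\sum_{\mu}\sum_{m\gg0}Z(m,\mu)^0q^m\chi_\mu$ is a Hilbert cusp form of parallel weight $2$ with coefficients in $\calR$.
\item[(iii)] We have $Z^0=0$ if and only if $Z$ annihilates the holomorphic $e$-forms on $X$.
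\end{enumerate}
\end{theorem}

For $e=1$ we recover the modularity theorem of \cite{Br} for this quadratic space, see Section \ref{sect:ex1}. For $e>1$ the analogue of (iii) in Chow groups is a case of the generalized Bloch conjecture, which predicts that zero-cycles are governed by holomorphic forms (see \cite{Bl} and \cite[Chapter 11]{Vo2}). The case of surfaces with $p_g=0$ is the subject of the recent preprint \cite{OA}, but the conjecture is open in general, already for correspondences between surfaces. We deduce Theorem \ref{intro:mod} from a version with holomorphic parameters of the following result.

\begin{theorem}
\label{intro:bloch}
(See Theorem \ref{thm:fil} and Corollary \ref{cor:bloch}.) Let $X$ be any connected smooth complex projective variety of dimension $n\geq1$, and let $\cl:\ch_0(X)_\Q\to H^n(X,\calK_n)$ be the cycle map.
\begin{enumerate}
\item[(i)] Suppose that $H^0(X,\Omega^k)=0$ for all $k>r$. Then the class of every zero-cycle vanishes on the complement of an $r$-dimensional complete intersection. If $r=1$, then $\cl$ kills the Albanese kernel, and if $r=0$, then all points have the same class.
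\item[(ii)] If a finite \'etale correspondence $Z$ on $X$ annihilates all holomorphic forms of positive degree, then $\cl(Z_*^n z)=0$ for all zero-cycles $z$ of degree $0$.
\end{enumerate}
\end{theorem}

The idea of the proof is as follows. A cycle of degree zero on a curve is the divisor of a flat line bundle. Its class is therefore a sum of products of constants with classes attached to loops on the curve. A loop which bounds in $X$ bounds in a complete intersection surface $W$, and there it defines an element of $H^2(W,\calO)$. By Hodge theory this element is flat again, so that a second constant splits off and leaves the class of a $2$-cycle. Continuing in this way we reach $X$, and the only obstructions met on the way are periods of holomorphic forms. The first two steps resemble Green's second Abel--Jacobi map \cite{Gr}, \cite{Vo1}. The cycle map to analytic $K$-cohomology was studied by Esnault \cite{Es}, and the `only if' in Theorem \ref{intro:mod}(iii) is Mumford's argument \cite{Mu}.

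These results fall short of Kudla's conjecture. They concern quadratic spaces of dimension four, the relations are local over the first factor, and they are not rational equivalences. The last gap cannot be closed by a general GAGA theorem. Esnault and Levine \cite{EL} found non-torsion zero-cycles on products of two elliptic curves with trivial analytic class, and our method shows that this happens whenever the Albanese kernel is non-trivial.

\begin{theorem}
\label{intro:gaga}
(See Theorem \ref{thm:gaga}.) If the Albanese kernel in $\ch_0(X)_\Q$ is non-zero, then $\cl$ is not injective on it.
\end{theorem}

Section \ref{sect:2} recalls special cycles and Whittaker forms, and Section \ref{sect:3} sets up analytic $K$-cohomology. The main argument is in Section \ref{sect:4}. It is applied to special cycles in Section \ref{sect:5}. Theorem \ref{intro:gaga} is proved in Section \ref{sect:6}, and Section \ref{sect:7} contains examples.

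\section{Quaternion algebras and Shimura varieties}
\label{sect:2}

\subsection{Special cycles}

Let $F$, $B$ and $e$ be as in the introduction, and write $Q$ for the reduced norm. An element $x\in B$ with $Q(x)\gg0$ acts on $\H^e$ through the split real places. Let $L\subset B$ be an even $\calO_F$-lattice in the sense of \cite[Section 2.2]{Br}, with dual $L'$. We choose a torsion free congruence subgroup $\Gamma$ of the norm one group of $B$ such that left and right multiplication by $\Gamma$ preserve $L$ and are trivial on $L'/L$. Then $X=\Gamma\bs\H^e$ is a smooth projective variety. Since $\Gamma$ is irreducible, a theorem of Matsushima and Shimura \cite{MS} gives
\begin{equation}
\label{eq:ms}
H^0(X,\Omega^k)=0\qquad\text{for $0<k<e$.}
\end{equation}

By a \emph{finite \'etale correspondence} on a smooth projective variety $X$ we mean a formal sum $Z=\sum_i a_i(X_i,p_i,q_i)$, where $a_i\in\Q$ and $p_i,q_i:X_i\to X$ are finite \'etale maps from connected varieties. It acts on cycles and on homology by $Z_*=\sum a_i\,q_{i*}p_i^*$, and on differential forms by $Z^*=\sum a_i\,p_{i*}q_i^*$. We put $\deg(Z)=\sum a_i\deg(p_i)$, and we also write $Z$ for the cycle $\sum a_i(p_i,q_i)_*X_i$ on $X\times X$.

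For $x\in B$ with $Q(x)\gg0$ let $Z_x$ be the correspondence $(\Gamma\cap x^{-1}\Gamma x)\bs\H^e$ with $p(z)=z$ and $q(z)=xz$. For $\mu\in L'/L$ and $m\gg0$ the special cycle is the finite sum
\[
Z(m,\mu)=\sum_{\substack{x\in\Gamma\bs(\mu+L)/\Gamma\\ Q(x)=m}}Z_x.
\]
For any two finite \'etale maps $p,q:X'\to X$ we have $p^*\xi=q^*\xi$ in $\ch_0(X')_\Q$, and in particular $\deg(p)=\deg(q)$. Hence every finite \'etale correspondence satisfies
\begin{equation}
\label{eq:xi}
Z_*\xi=\deg(Z)\,\xi .
\end{equation}

\subsection{Whittaker forms}

Let $\rho_L$ be the Weil representation on the space with basis $\chi_\mu$, $\mu\in L'/L$, and let $S_{\kappa,\rho_L}$ be the space of Hilbert cusp forms of weight $\kappa=(2,\dots,2)$ for $\rho_L$. A harmonic Whittaker form of weight $(0,2,\dots,2)$ is a finite sum
\[
f=\sum_{\mu\in L'/L}\sum_{m\gg0}c(m,\mu)f_{m,\mu}
\]
of the functions introduced in \cite[Section 4]{Br}. Their definition involves only the weight and $\rho_L$, so it applies for every $e$. By \cite[Proposition 4.5]{Br}, $f$ is weakly holomorphic if and only if
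\begin{equation}
\label{eq:wh}
\sum_{\mu,m}c(m,\mu)b(m,\mu)=0\qquad\text{for all }\sum_{\mu,m}b(m,\mu)q^m\chi_\mu\in S_{\kappa,\rho_L}.
\end{equation}
This is the only property that we use. We put $Z(f)=\sum c(m,\mu)Z(m,\mu)$.

Let $H\subset H^e(X,\Q)$ be the smallest subspace whose complexification contains $H^0(X,\Omega^e)$. Letting classes act as correspondences, we get a linear map
\[
\nu:H^{2e}(X\times X,\Q)\longrightarrow\Hom(H,H^e(X,\Q)).
\]
By the minimality of $H$, we have $\nu(Z)=0$ if and only if $Z^*$ annihilates $H^0(X,\Omega^e)$.

\begin{proposition}
\label{prop:km}
The series $\sum_\mu\sum_{m\gg0}\nu(Z(m,\mu))q^m\chi_\mu$ belongs to $S_{\kappa,\rho_L}\otimes_\Q\Hom(H,H^e(X,\Q))$.
\end{proposition}

\begin{proof}
By the theorem of Kudla and Millson \cite{KM} (see also \cite{Ku}), the cohomology classes of the $Z(m,\mu)$ are the coefficients of totally positive index of a holomorphic Hilbert modular form of weight $\kappa$ for $\rho_L$. Since $Q$ is anisotropic, the constant term at each cusp comes from the zero vector, and is a multiple of the product of the Chern classes of the $e$ tautological line bundles. This product is a sum of classes $\alpha\otimes\beta$, where $\alpha$ and $\beta$ are products of $(1,1)$-classes on $X$. It annihilates forms of type $(e,0)$, and so it lies in the kernel of $\nu$.
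\end{proof}

\section{Analytic $K$-cohomology}
\label{sect:3}

All sheaves are taken in the classical topology. On a complex manifold $M$ we let $\calK_p$ be the quotient of $(\calO_M^\times)^{\otimes p}\otimes\Q$ by the Steinberg relations. Its stalk at $x$ is the Milnor group $K_p^M(\calO_{M,x})\otimes\Q$. The tensor products are algebraic; nothing is completed.

\subsection{The Gersten complex}

For a Stein open set $U\subset M$ let $G^j(U)$ be the group of locally finite sums $\sum_Y a_Y$, where $Y$ runs over the irreducible closed analytic subsets of $U$ of codimension $j$ and $a_Y\in K^M_{p-j}(\calM(Y))\otimes\Q$. Here $\calM(Y)$ is the field of meromorphic functions. Restriction to $U'\subset U$ replaces $a_Y$ by the sum of its restrictions to the components of $Y\cap U'$. The map $\partial:G^j(U)\to G^{j+1}(U)$ is defined as in \cite{Ka}: one takes tame symbols along the prime divisors of the normalization of $Y$, and then norms down to their images in $Y$. We normalize tame symbols by $\partial\{t,u_2,\dots,u_l\}=\{\bar u_2,\dots,\bar u_l\}$ for a uniformizer $t$ and units $u_i$.

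The map $\partial$ commutes with restriction. This is clear for normalizations and tame symbols. If $\tilde D\to D$ is a finite surjection of irreducible Stein spaces and $D'$ is a component of $D\cap U'$, then $\calM(\tilde D)\otimes_{\calM(D)}\calM(D')$ is the product of the function fields of the components above $D'$, as one sees from a holomorphic function separating a general fiber. So the base change formula for norms applies.

Let $\calG^\bullet(p)$ be the associated complex of sheaves, in degrees $0,\dots,p$. Its stalk at $x$ is the Gersten complex of the ring $\calO_{M,x}$, tensored with $\Q$. By the theorem of Kerz \cite{Ke}, the Gersten complex of an excellent regular local ring containing an infinite field resolves its Milnor $K$-group. Hence
\[
\calK_p\longrightarrow\calG^\bullet(p)
\]
is a resolution. Right multiplication by a global unit $u$ is a map of complexes $\calG^\bullet(p)\to\calG^\bullet(p+1)$, and we write $\alpha\mapsto\alpha\cdot u$ for the induced map on cohomology.

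An analytic cycle $Z$ of codimension $p$ is a section of $\calG^p(p)$, so it has a class $\cl(Z)\in H^p(M,\calK_p)$. Divisors of meromorphic functions on subvarieties of codimension $p-1$ have class zero. In particular, on an algebraic variety $\cl$ factors through rational equivalence.

If $q:M'\to M$ is a finite unramified covering, the complex on $M'$ is the inverse image of the complex on $M$. We obtain a pull-back $q^*$ and a trace $q_*$ on $K$-cohomology, both compatible with $\cl$. They satisfy $q_*q^*=\deg(q)$, and $q^*q_*=\sum_{g\in G}g^*$ if $q$ is Galois with group $G$.

\subsection{Gysin maps}

Let $Y\subset M$ be a closed submanifold of codimension $c$. The natural maps of complexes $\Z_Y[-c]\to\calG^\bullet(c)$ and $\calO_Y^\times[-c]\to\calG^\bullet(c+1)$ induce
\[
i_Y:H^k(Y,\Z)\longrightarrow H^{k+c}(M,\calK_c),\qquad
j_Y:H^k(Y,\calO_Y^\times)\longrightarrow H^{k+c}(M,\calK_{c+1}).
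\]
They commute with pull-back along coverings. For a unit $u$ on $M$ and $\gamma\in H^k(Y,\Z)$, we denote by $u^\gamma\in H^k(Y,\calO_Y^\times)$ the image of $\gamma$ under the map $\Z\to\calO_Y^\times$ sending $1$ to $u$. All cohomology groups are written additively.

\begin{lemma}
\label{lem:gysin}
\begin{enumerate}
\item[(i)] We have $j_Y(u^\gamma)=i_Y(\gamma)\cdot u$.
\item[(ii)] Let $Y$ be a smooth divisor in a closed submanifold $W\subset M$. There is a natural map $\delta:H^k(Y,\Z)\to H^{k+1}(W,\calO_W^\times)$ with $i_Y=j_W\circ\delta$. Its composition with the connecting map to $H^{k+2}(W,\Z)$ of the exponential sequence is the topological Gysin map, up to a sign depending only on the degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity holds already for the maps of complexes. For the second, let $\calO_W^\times(*Y)$ be the sheaf of meromorphic functions on $W$ which are units outside $Y$, and let $C$ be the complex $\calO_W^\times(*Y)\to\Z_Y$ in degrees $c-1$ and $c$, given by the order along $Y$. It maps to $\calG^\bullet(c)$, and the maps defining $i_Y$ and $j_W$ both factor through it. The inclusion $\calO_W^\times[1-c]\to C$ is a quasi-isomorphism. We therefore get a morphism $\Z_Y\to\calO_W^\times[1]$ in the derived category, which defines $\delta$. The composite $\Z_Y\to\Z_W[2]$ is the element of $H^2_Y(W,\Z)$ given locally by the winding number of an equation of $Y$. Up to sign this is the Thom class.
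\end{proof}

\section{A filtration for families of zero-cycles}
\label{sect:4}

In this section $X$ is a connected smooth projective variety of dimension $n\geq1$. We fix a germ $(T,0)$ of a complex manifold, possibly a point, and put $R=\calO_{T,0}$. The cohomology of a proper family over $T$ always means the direct limit over the neighborhoods of $0$. With this convention let
\[
A(X)=H^n(T\times X,\calK_n).
\]
For a holomorphic map $s:T\to X$ we write $\cl(s)\in A(X)$ for the class of its graph.

\begin{definition}
An \emph{admissible family of dimension $k$} is the zero set $Y\subset T\times X$ of sections $t_i\in R\otimes_\C H^0(X,L_i)$, $1\leq i\leq n-k$, where the $L_i$ are ample line bundles and the divisors of the $t_i(0)$ are smooth and have normal crossings.
\end{definition}

For $k=n$ this means $Y=T\times X$. An admissible family is smooth and proper over $T$, and it has the same integral cohomology as its central fiber $Y_0$. By the Lefschetz hyperplane theorem,
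\begin{equation}
\label{eq:lef}
H_j(Y_0,\Z)\to H_j(X,\Z)\quad\text{is bijective for $j<k$ and surjective for $j=k$.}
\end{equation}
For $\gamma\in H^k(Y_0,\Q)\cong H_k(Y_0,\Q)$ we write $[\gamma]$ for its image in $H_k(X,\Q)$. We extend $i_Y$ linearly to rational classes, so that $i_Y(\gamma)\in H^n(T\times X,\calK_{n-k})$.

\begin{definition}
We let $\Fil^k=\Fil^k A(X)$ be the $\Q$-span of the classes
\[
i_Y(\gamma)\cdot u_1\cdots u_l,
\]
where $k\leq l\leq n$, the family $Y$ is admissible of dimension $l$, $\gamma\in H^l(Y_0,\Q)$, and $u_1,\dots,u_l\in R^\times$. We put $\Fil^{n+1}=0$ and $\gr^k=\Fil^k/\Fil^{k+1}$.
\end{definition}

\begin{theorem}
\label{thm:fil}
\begin{enumerate}
\item[(i)] There is a well defined surjection
\[
\varphi_k:H_k(X,\Q)\otimes(R^\times)^{\otimes k}\longrightarrow\gr^k,\qquad
[\gamma]\otimes u_1\otimes\dots\otimes u_k\longmapsto i_Y(\gamma)\cdot u_1\cdots u_k.
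\]
\item[(ii)] Let $k\geq1$, $h_j\in H_k(X,\Q)$ and $a_j\in R$, and assume that $\sum_j a_j\int_{h_j}\omega=0$ for all $\omega\in H^0(X,\Omega^k)$. Then $\varphi_k\big(\sum_j h_j\otimes \exp(a_j)\otimes u_2\otimes\dots\otimes u_k\big)=0$ for all $u_2,\dots,u_k\in R^\times$.
\item[(iii)] For every $s:T\to X$, the class $\cl(s)$ lies in $\Fil^0$ and has image $\varphi_0(1)$ in $\gr^0$.
\item[(iv)] A finite \'etale correspondence $Z$ on $X$ preserves the filtration, and $Z_*\circ\varphi_k=\varphi_k\circ(Z_*\otimes1)$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
\label{lem:flat}
Let $W$ be an admissible family of dimension $k$. Every class in $H^k(W,\calO^\times)$ with trivial image in $H^{k+1}(W,\Z)$ is a finite sum of classes $u^\gamma$ with $u\in R^\times$ and $\gamma\in H^k(W_0,\Z)$.
\end{lemma}

\begin{proof}
Such a class is the exponential of an element of the finite $R$-module $H^k(W,\calO)$. As $k$ is the dimension of the fibers, the reduction of this module modulo the maximal ideal is $H^k(W_0,\calO)$. By Hodge theory, $H^k(W_0,\C)$ surjects onto the latter space. So the $R$-linear map $H^k(W_0,\Z)\otimes R\to H^k(W,\calO)$ is surjective by Nakayama's lemma. The exponential of the image of $\gamma\otimes a$ is $\exp(a)^\gamma$.
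\end{proof}

\begin{lemma}
\label{lem:move}
Let $k<n$, let $Y^1,\dots,Y^N$ be admissible families of dimension $k$, and let $\gamma_i\in H^k(Y^i_0,\Q)$ satisfy $\sum_i[\gamma_i]=0$. Then $\sum_i i_{Y^i}(\gamma_i)$ lies in the $\Q$-span $I$ of the classes $i_W(\gamma)\cdot u$, where $W$ is admissible of dimension $k+1$, $\gamma\in H^{k+1}(W_0,\Z)$, and $u\in R^\times$.
\end{lemma}

\begin{proof}
Suppose first that all $Y^i$ lie in one admissible family $W$ of dimension $k+1$. After multiplying by a positive integer, we may assume that the $\gamma_i$ are integral and that their images add up to zero in $H_k(X,\Z)$. Put $b=\sum_i\delta(\gamma_i)\in H^{k+1}(W,\calO^\times)$. By Lemma \ref{lem:gysin}(ii) and \eqref{eq:lef}, its image in
\[
H^{k+2}(W_0,\Z)\cong H_k(W_0,\Z)\cong H_k(X,\Z)
\]
vanishes. Lemma \ref{lem:flat} gives $b=\sum_j u_j^{\eta_j}$, and Lemma \ref{lem:gysin} shows that
\[
\sum_i i_{Y^i}(\gamma_i)=j_W(b)=\sum_j i_W(\eta_j)\cdot u_j\in I.
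\]

In the general case put $c=n-k$. By Bertini's theorem we can choose sections $t'_1,\dots,t'_c$ of a very ample line bundle whose divisors are smooth and, for each $i$, have normal crossings together with the divisors defining $Y^i_0$. They define a constant admissible family $Y'$. Let $(Y,\gamma)$ be one of the pairs $(Y^i,\gamma_i)$, and let $t_1,\dots,t_c$ be the equations of $Y$. For $0\leq j\leq c$ consider the admissible family
\[
Y^{(j)}=\{t'_1=\dots=t'_j=t_{j+1}=\dots=t_c=0\}.
\]
By \eqref{eq:lef} there are classes $\gamma^{(j)}$ on $Y^{(j)}_0$ with $\gamma^{(0)}=\gamma$ and $[\gamma^{(j)}]=[\gamma]$. The families $Y^{(j-1)}$ and $Y^{(j)}$ lie in the admissible family given by their $c-1$ common equations. So the first case shows that $i_Y(\gamma)\equiv i_{Y'}(\gamma^{(c)})$ modulo $I$. We may therefore assume that $Y^i=Y'$ for all $i$, and then the first case applies with $W=\{t'_1=\dots=t'_{c-1}=0\}$.
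\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fil}]
(i) Every homology class has the form $[\gamma]$ by \eqref{eq:lef}. For $k<n$, Lemma \ref{lem:move} shows that $\varphi_k$ is well defined and linear. For $k=n$, the map $\gamma\mapsto[\gamma]$ is bijective. Surjectivity follows from the definition of the filtration.

(ii) Let $Y=T\times Y_0$ be a constant admissible family of dimension $k$. Under Poincar\'e duality, $\gamma\mapsto[\gamma]$ is a surjective morphism of polarizable Hodge structures
\[
H^k(Y_0,\Q)\longrightarrow H^{2n-k}(X,\Q)(n-k).
\]
It has a section $\sigma$ which is a morphism of Hodge structures. The $(0,k)$-part of the target is $H^{n-k,n}(X)$, the dual of $H^0(X,\Omega^k)$. Thus the hypothesis says that the $(0,k)$-part of $\sum_j h_j\otimes a_j$ is zero. The same then holds for $\sum_j\sigma(h_j)\otimes a_j$. In other words, this element maps to zero in $H^k(Y,\calO)=H^k(Y_0,\calO)\otimes_\C R$. After clearing denominators and exponentiating, we find $\sum_j\exp(a_j)^{\sigma(h_j)}=0$. Applying $j_Y$ gives $\sum_j i_Y(\sigma(h_j))\cdot\exp(a_j)=0$, and we multiply by $u_2\cdots u_k$.

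(iii) Take $n$ general sections $t_1,\dots,t_n$ of a very ample line bundle among those vanishing at $s(0)$, and a section $t_0$ not vanishing there. The sections $t_i-((t_i/t_0)\circ s)\,t_0$ define an admissible family $Y$ of dimension $0$, and the graph of $s$ is one of its connected components. If $\gamma$ is the characteristic function of this component, then $\cl(s)=i_Y(\gamma)$ and $[\gamma]=1$.

(iv) Let $q:X'\to X$ be finite \'etale with $X'$ connected. Inverse images of admissible families are admissible. So $q^*$ preserves the filtration, and through $\varphi_k$ it corresponds to the transfer $q^*$ in homology. We prove the analogous claim for $q_*$.

Assume that $q$ is Galois with group $G$, and use descending induction on $k$. Let $\alpha\in\Fil^kA(X')$ represent $\varphi_k(v)$, and let $\beta\in\Fil^kA(X)$ represent $\varphi_k(q_*v)$. Since $q^*q_*=\sum_g g^*$ holds in homology as well as on $A(X')$, both $q^*q_*\alpha$ and $q^*\beta$ lie in $\Fil^kA(X')$ and represent $\varphi_k(q^*q_*v)$. Therefore
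\[
\deg(q)(q_*\alpha-\beta)=q_*q^*(q_*\alpha-\beta)\in q_*\Fil^{k+1}A(X')\subset\Fil^{k+1}A(X),
\]
as required. In general we choose $r:X''\to X'$ such that $qr$ is Galois, and use $\deg(r)\,q_*=(qr)_*r^*$.
\end{proof}

Every element of $R^\times$ is an exponential. So (i), (ii) and (iv) give, for $k\geq1$,
\begin{align}
\label{eq:van}
H^0(X,\Omega^k)=0\quad&\Longrightarrow\quad\Fil^k=\Fil^{k+1},\\
\label{eq:corr}
Z^*H^0(X,\Omega^k)=0\quad&\Longrightarrow\quad Z_*\Fil^k\subset\Fil^{k+1}.
\end{align}

\begin{corollary}
\label{cor:bloch}
Let $T$ be a point and let $z$ be a zero-cycle on $X$.
\begin{enumerate}
\item[(i)] If $z$ has degree $0$, then $\cl(z)\in\Fil^1$. If it is in the Albanese kernel, then $\cl(z)\in\Fil^2$.
\item[(ii)] If $H^0(X,\Omega^k)=0$ for all $k>r$, then $\Fil^{r+1}=0$, and $\cl(z)$ restricts to zero on $X\setminus Y$ for every admissible $Y$ of dimension $r$.
\item[(iii)] If $Z$ is a finite \'etale correspondence such that $Z^*H^0(X,\Omega^k)=0$ for all $k>0$, then $Z_*^n\Fil^1=0$.
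\end{enumerate}
\end{corollary}

\begin{proof}
(i) The first assertion follows from Theorem \ref{thm:fil}(iii). For the second we may assume that $z$ is integral with trivial image in $\Alb(X)$. Choose an admissible curve $D$ containing its support. The kernel of $\Pic^0(D)\to\Alb(X)$ is connected by \eqref{eq:lef}, and its period lattice consists of the $\gamma\in H^1(D,\Z)$ with $[\gamma]=0$. So the line bundle of $z$ on $D$ is a sum of classes $u^\gamma$ with $u\in\C^\times$ and $[\gamma]=0$. Now apply Lemma \ref{lem:gysin} and Theorem \ref{thm:fil}(i).

(ii) The vanishing of $\Fil^{r+1}$ follows from \eqref{eq:van}. Cutting by general hyperplanes, we find admissible subvarieties $Y=Y_r\supset\dots\supset Y_0$ with $\dim Y_k=k$. By \eqref{eq:lef} and Theorem \ref{thm:fil}(i), the classes $i_{Y_k}(\gamma)\cdot u_1\cdots u_k$ with $k\leq r$ span $\Fil^0$. They all vanish on $X\setminus Y$.

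(iii) This follows from \eqref{eq:corr}.
\end{proof}

\section{Modularity of special cycles}
\label{sect:5}

We first check that the class of a family of zero-cycles remembers its effect on holomorphic forms. The notation is still that of Section \ref{sect:4}.

\begin{lemma}
\label{lem:dlog}
For each $\omega\in H^0(X,\Omega^n)$ there is a linear map $r_\omega:A(X)\to\Omega^n_{T,0}$ such that $r_\omega(\cl(s))=s^*\omega$ for all $s:T\to X$.
\end{lemma}

\begin{proof}
We compose $\dlog:\calK_n\to\Omega^n_{T\times X}$ with the projection onto the pull-back of $\Omega^n_T$. This maps $A(X)$ to $\Omega^n_{T,0}\otimes_\C H^n(X,\calO)$. We define $r_\omega$ by pairing with $\omega$, where Serre duality is normalized by residues.

Let $w_1,\dots,w_n$ be coordinates near $s(0)$, and put $s_i=w_i\circ s$ and $g_i=w_i-s_i$. The class $\cl(s)$ comes from cohomology with supports in the graph $\{g_1=\dots=g_n=0\}$, and we can compute it in this chart. Let $a_j$ be the section of $\calG^j(n)$ given by the symbol $\{g_{j+1},\dots,g_n\}$ on $\{g_1=\dots=g_j=0\}$. On the open set where $g_{j+2}\cdots g_n\neq0$ we have $\partial a_j=a_{j+1}$, and $a_n$ is the graph. Hence its class with supports is obtained from the section $a_0=\{g_1,\dots,g_n\}$ of $\calK_n$ on $\{g_1\cdots g_n\neq0\}$ by $n$ successive connecting maps, up to a universal sign. The image of $a_0$ under our map of sheaves is
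\[
(-1)^n\,\frac{ds_1\wedge\dots\wedge ds_n}{(w_1-s_1)\cdots(w_n-s_n)}.
\]
Multiplying by $\omega$ and taking the residue in $w$, we get $\pm s^*\omega$ by Cauchy's formula. The sign does not depend on $s$, and we absorb it into $r_\omega$.
\end{proof}

We now return to $X=\Gamma\bs\H^e$. The definition of $Z^0\in\calR$ in the introduction makes sense for every finite \'etale correspondence $Z$.

\begin{theorem}
\label{thm:crit}
For a finite \'etale correspondence $Z$ on $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $Z^*H^0(X,\Omega^e)=0$;
\item[(b)] $Z^0=0$;
\item[(c)] the germ of $Z^0$ vanishes at some point of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z\in X$, let $T$ be the germ of $X$ at $z$, and let $s:T\to X$ be the inclusion. The stalk of $R^e\pi_*\calK_e$ at $z$ is $A(X)$. Write $Z=\sum a_i(X_i,p_i,q_i)$. The restriction of the cycle $Z$ to $T\times X$ is the sum, with coefficients $a_i$, of the graphs of $q_i\circ\tilde s$, where $\tilde s$ runs over the lifts of $s$ along $p_i$. So its class is $Z_*\cl(s)$. In view of \eqref{eq:xi}, the germ of $Z^0$ is $Z_*\alpha$, where
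\[
\alpha=\cl(s)-\cl(T\times\xi).
\]
By Theorem \ref{thm:fil}(iii) we have $\alpha\in\Fil^1$, and $\Fil^1=\Fil^e$ by \eqref{eq:ms} and \eqref{eq:van}. If (a) holds, then \eqref{eq:corr} gives $Z_*\alpha\in\Fil^{e+1}=0$. As $z$ was arbitrary, this proves (b), which trivially implies (c).

Finally, let $\omega\in H^0(X,\Omega^e)$. By Lemma \ref{lem:dlog}, the map $r_\omega$ kills the classes of constant maps and sends $Z_*\cl(s)$ to the germ of $Z^*\omega$. If $Z_*\alpha=0$, then $Z^*\omega$ vanishes near $z$ and hence on $X$.
\end{proof}

\begin{theorem}
\label{thm:mod}
We have
\[
\sum_{\mu\in L'/L}\sum_{m\gg0}Z(m,\mu)^0q^m\chi_\mu\in S_{\kappa,\rho_L}\otimes_\Q\calR .
\]
If $f$ is a weakly holomorphic Whittaker form with rational coefficients, then $Z(f)^0=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:crit}, the rule $\nu(Z)\mapsto Z^0$ defines an injective linear map on the $\Q$-span of the $\nu(Z(m,\mu))$. We apply it to the series of Proposition \ref{prop:km} to get the first assertion. The second then follows from \eqref{eq:wh}.
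\end{proof}

The next statement is the counterpart of the existence of the meromorphic modular form in \cite[Theorem 1.3]{Br}, in the case of weight zero.

\begin{corollary}
Let $f$ be as in Theorem \ref{thm:mod} with $\deg Z(f)=0$. Every point of $X$ has a neighborhood $U$ for which there is a class
\[
\Psi(f)\in H^{e-1}\big((U\times X)\setminus|Z(f)|,\ \calK_e\big)
\]
whose boundary in cohomology with supports in $|Z(f)|$ is the class of $Z(f)$.
\end{corollary}

\begin{proof}
Choose $U$ such that $\cl(Z(f))$ vanishes on $U\times X$, and use the long exact sequence of cohomology with supports.
\end{proof}

\begin{remark}
The space $\Fil^e$ is the image of $H^e(X,\Q)\otimes K^M_e(R)$. So the class of $z-\xi$ has the form $\sum_j\gamma_j\cdot\{u_{j1}(z),\dots,u_{je}(z)\}$, with constant $\gamma_j\in H^e(X,\Q)$ and locally holomorphic units $u_{ji}$. For $e=1$ this is the expression of the Abel--Jacobi map by exponentials of abelian integrals.
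\end{remark}

\section{Comparison with the Chow group}
\label{sect:6}

\begin{theorem}
\label{thm:gaga}
Let $X$ be a connected smooth projective variety of dimension $n$ whose Albanese kernel in $\ch_0(X)_\Q$ is non-zero. Then the Albanese kernel contains a non-zero element with trivial class in $H^n(X,\calK_n)$.
\end{theorem}

\begin{proof}
We use the standard fact that in an algebraic family of zero-cycles, the members which vanish in $\ch_0(X)_\Q$ form a countable union of Zariski closed sets (see \cite[Chapter 10]{Vo2}). In particular, if the family is a homomorphism from an abelian variety, its kernel is a countable union of cosets of an abelian subvariety.

Let $z\neq0$ be in the Albanese kernel, so that $n\geq2$. Choose a smooth complete intersection surface $W\subset X$ and a very ample linear system on $W$ with a smooth member through the support of $z$. Let $D_t$, $t\in P$, be the smooth members, and let $J_t$ be the identity component of the kernel of $\Pic^0(D_t)\to\Alb(W)=\Alb(X)$. A multiple of $z$ comes from one of the $J_t$. So the map $J_t\to\ch_0(X)_\Q$ is non-zero for one $t$, and hence for very general $t$. The monodromy on $H_1(J_t,\Q)$ is Zariski dense in the symplectic group \cite[Th\'eor\`eme 5.10]{De}. Therefore the period map of the family $J_t$ is not constant, and $J_t$ is simple for very general $t$.

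Let $U\subset P$ be a ball, and let $\lambda\neq0$ be a constant section over $U$ of the kernel of $H^1(D_t,\Z)\to H_1(W,\Z)$. We apply Lemma \ref{lem:gysin}(ii) to the universal curve in $U\times W$. The class $\delta(\lambda)$ is topologically trivial, so it comes from $H^2(U\times W,\calO)$. Restricting to the fibers, we get a holomorphic map $\beta:U\to H^2(W,\calO)$ such that
\begin{equation}
\label{eq:beta}
i_{D_t}(\lambda)=j_W(\exp\beta(t))\qquad\text{for all $t\in U$.}
\end{equation}
Let $E\subset H^2(W,\calO)$ be spanned by the images of the differentials of $\beta$ at all points. Choose $b_1,\dots,b_N\in U$ such that the images of the differentials at $b_2,\dots,b_N$ already span $E$. This is an open condition, so we may assume that the $J_{b_i}$ are simple and pairwise non-isogenous. As $\beta(U)$ lies in a translate of $E$, the implicit function theorem gives holomorphic functions $t_2,\dots,t_N$ of a variable $t_1$ near $b_1$, with $t_i(b_1)=b_i$ and
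\begin{equation}
\label{eq:sum}
\beta(t_1)+\dots+\beta(t_N)=\beta(b_1)+\dots+\beta(b_N).
\end{equation}
For $i\geq2$ the condition $\Hom(J_{t_1},J_{t_i})\neq0$ defines a countable union of closed analytic sets, none of which contains $b_1$. For each $i$, the condition $\Hom(J_{t_1},J_{b_i})\neq0$ also defines a countable union of proper analytic sets, since the period map is not constant. We fix $t_1$ outside all these sets, such that $J_{t_1}$ is simple and maps non-trivially to $\ch_0(X)_\Q$.

Put $J=\prod_iJ_{t_i}\times\prod_iJ_{b_i}$ and consider the one-parameter subgroup
\[
\C^\times\longrightarrow J,\qquad u\longmapsto(u^\lambda,\dots,u^\lambda;\,u^{-\lambda},\dots,u^{-\lambda}).
\]
Let $z(u)$ be the image of this point in $\ch_0(X)_\Q$. It lies in the Albanese kernel. By Lemma \ref{lem:gysin}, \eqref{eq:beta} and \eqref{eq:sum},
\[
\cl(z(u))=\pm\sum_i\big(i_{D_{t_i}}(\lambda)-i_{D_{b_i}}(\lambda)\big)\cdot u=0 .
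\]
Suppose that $z(u)=0$ for all $u$. Then the one-parameter subgroup lies in an abelian subvariety $J'\subset J$ which maps to zero in $\ch_0(X)_\Q$. Since $\lambda\neq0$, the projection $J'\to J_{t_1}$ is non-zero. The simple abelian variety $J_{t_1}$ is not isogenous to a factor of any of the other terms of the product. Thus $J'$ contains $J_{t_1}$, contrary to the choice of $t_1$.
\end{proof}

By the theorem of Mumford and Roitman \cite{Mu}, \cite{Ro}, the hypothesis holds for $X=\Gamma\bs\H^e$ as soon as $e\geq2$ and $X$ has a non-zero holomorphic $e$-form.

\section{Examples}
\label{sect:7}

\subsection{Shimura curves}
\label{sect:ex1}

Let $e=1$, and let $f$ be weakly holomorphic with rational coefficients. By Theorem \ref{thm:mod} and the seesaw principle, the class of $Z(f)-\deg Z(f)\cdot X\times\xi$ in $\Pic(X\times X)_\Q$ is pulled back from the first factor. The transpose of $Z(f)$ acts on $1$-forms by the adjoint operator, so Theorem \ref{thm:crit} applies to it as well. Together these give
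\[
Z(f)=\deg Z(f)\cdot(X\times\xi+\xi\times X)\quad\text{in }\Pic(X\times X)_\Q .
\]
Hence a multiple of $Z(f)$ is the divisor of a meromorphic modular form, as in \cite{Br}.

\subsection{Fake products of projective lines}

There are compact quotients of $\H^4$ with the same Betti numbers as $(\mathbb P^1)^4$, see \cite{Dz}. They are of general type and have no holomorphic forms of positive degree. The generalized Bloch conjecture predicts that any two of their points are rationally equivalent. By Corollary \ref{cor:bloch}, any two points have the same class in $H^4(\calK_4)$.

\subsection{Chern classes of automorphic bundles}

Let $G$ be a connected semisimple group over $\Q$ with hermitian symmetric domain $\D$ of dimension $n$, and let $X=\Gamma\bs\D$ be a compact quotient by a torsion free arithmetic group. We claim that Hirzebruch proportionality holds in $H^n(X,\calK_n)$: if a zero-cycle $\eta$ of degree $0$ is a polynomial in Chern classes of automorphic bundles, then $\cl(\eta)=0$. For Chow groups the corresponding question about flat automorphic bundles is discussed in \cite{EH}.

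The image of $G(\Q)^+$ is dense in the identity component of the automorphism group of $\D$, which fixes no non-zero holomorphic form of positive degree. So there are $g_1,\dots,g_N\in G(\Q)^+$ such that no such form on $X$ is fixed by all $g_i$. Let $Z$ be the average of their Hecke correspondences, each divided by its degree. Then $Z_*\eta=\eta$, as in \eqref{eq:xi}. For a holomorphic form $\omega$, the form $Z^*\omega$ is an average of translates of $\omega$, which all have the same $L^2$-norm on a common finite cover. By strict convexity, $Z^*$ does not have the eigenvalue $1$ on $H^0(X,\Omega^k)$ for $k>0$. Let $P\in\Q[t]$ be the characteristic polynomial of $Z^*$ on $H^*(X,\Q)$ with all factors $t-1$ removed. Then $P(Z)$ annihilates the holomorphic forms of positive degree. Corollary \ref{cor:bloch} gives $P(1)^n\cl(\eta)=0$, which proves the claim.

\end{document}
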